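\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Triples on smooth surfaces]{Smooth surfaces of general type have no $\mathfrak{sl}_2$-triples: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"oer and Tziolas proved that smooth surfaces of general type in characteristic $p>0$ carry no faithful $\liesl_2$-triple of global vector fields. We give a short proof from textbook facts. The bracket relations produce a rational function, and unique factorization shows that it is a smooth morphism to the projective line. We exclude such a morphism by lifting an infinitesimal dilation of the line and comparing its effect at two fibers. The argument needs no group schemes, no modification of the surface, and no isotriviality theorem for families of curves.
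\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note explains, by direct calculation, why the Lie algebra $\liesl_2$ cannot act faithfully on a smooth surface of general type.

Let $X$ be such a surface, over a field $k$ of characteristic $p>0$. In contrast to characteristic zero, the restricted Lie algebra $H^0(X,\Theta_{X/k})$ of global vector fields can be non-zero. Schr\"oer and Tziolas \cite{ST23} narrowed down its structure to a short list, and asked whether the entry $\liesl_2(k)$ occurs. An embedding of $\liesl_2(k)$ amounts to linearly independent vector fields $e,h,f$ with
\begin{equation}
\label{eq:relations}
[h,e]=2e,\quad [h,f]=-2f\quadand [e,f]=-h,
\end{equation}
and with $e^{[p]}=f^{[p]}=0$ and $h^{[p]}=h$. This is called a \emph{faithful $\liesl_2$-triple}. The same authors later answered their question (\cite{ST26}, Theorem 4.1), and it is this result that we reprove:

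\begin{maintheorem}
(See Thm.\ \ref{thm:main})
Over any field of characteristic $p>0$, a smooth proper surface of general type carries no faithful $\liesl_2$-triple.
\end{maintheorem}

The proof in \cite{ST26}, the only earlier one known to us, has two stages. First, the stabilizers for the Frobenius kernel of $\operatorname{SL}_2$ define a rational map to a conic in a Grassmann variety. Its indeterminacies are removed by equivariant blowing-ups, using Lipman's results on rational singularities, and Stein factorization gives a smooth family of curves over $\PP^1$. Second, this family is constant by a theorem of Szpiro (\cite{Szpiro}, Theorem 3.3), which extends work of Parshin \cite{Parshin} and Arakelov \cite{Arakelov} to positive characteristic.

We keep the plan of passing through a fibration, and simplify both stages. For the first, the relations \eqref{eq:relations} give a rational function $t$ with $f(t)=1$ and $e=t^2f$. Writing $t=u/v$ in lowest terms in a local ring, we find a derivation $\delta$ of that ring with
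$$
v\,\delta(u)-u\,\delta(v)=1.
$$
So $t$ has no points of indeterminacy, and it defines a smooth morphism $X\ra\PP^1$ on the given surface.

For the second stage we do not invoke Szpiro's theorem. Since $X$ is of general type, the Adjunction Formula shows that $\Omega^1_{X/\PP^1}$ is ample. Then $H^1(X,\Theta_{X/\PP^1})$ vanishes, so the dilation $t\mapsto(1+\epsilon)t$ lifts to $X$ modulo any power of $\epsilon$. On a suitable section of a power of $\Omega^1_{X/\PP^1}$, the lift acts by a positive power of $1+\epsilon$ when computed at $t=0$, and by a non-positive power when computed at $t=\infty$. This is absurd.

The second stage borrows from the classical proofs. The vanishing is a special case of the one behind Szpiro's rigidity theorem \cite{Szpiro}, and its proof by Frobenius is the method of Mumford \cite{Mumford}, Tango \cite{Tango} and Szpiro. Playing rigidity against the automorphisms of $\PP^1$ is an idea of Parshin (confer the introduction of \cite{Nguyen}). The comparison at $0$ and $\infty$ imitates the usual computation of degrees by weights of a torus action. The saving is that ampleness now comes almost for free, so one never has to derive positivity from non-isotriviality, or to show that the family is a product.

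\medskip
\emph{The text is arranged as follows:} Section \ref{sec:generalities} lists the standard facts that we use. In Section \ref{sec:triples} we pass from triples to smooth morphisms, and in Section \ref{sec:fibrations} we exclude smooth fibrations with ample relative cotangent sheaf. The two are combined in Section \ref{sec:surfaces}.

\section{Generalities}
\label{sec:generalities}

As in \cite{ST26}, a smooth proper surface $X$ is \emph{of general type} if $h^0(\O_X)=1$ and the dualizing sheaf $\omega_X=\O_X(K_X)$ is big. These conditions are preserved by extensions of the ground field.

Now let $k$ be algebraically closed of characteristic $p>0$, and $X$ be a connected smooth proper surface. It is projective (\cite{Badescu}, Theorem 1.28), and its local rings are factorial. Besides the Adjunction Formula, we need the following.

\begin{enumerate}
\item[(a)] If $K_X$ is big and $H\subset X$ is an ample curve, then $mK_X\sim H+E$ for some $m\geq1$ and some effective divisor $E$. Indeed, $h^0(\omega_X^{\otimes m})$ grows quadratically, and $h^0(\omega_X^{\otimes m}|H)$ at most linearly.
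\item[(b)] A divisor $D$ is ample if $D^2>0$ and $(D\cdot\Gamma)>0$ for all integral curves $\Gamma\subset X$ (\cite{Hartshorne}, Chapter V, Theorem 1.10).
\item[(c)] If $\shL$ is an ample invertible sheaf, then $H^1(X,\shL^{\otimes-n})=0$ for $n\gg0$ (\cite{Hartshorne}, Chapter III, Corollary 7.8).
\item[(d)] The local functions with vanishing differential are the $p$-th powers (\cite{Katz}, Theorem 7.2). So the absolute Frobenius $F$ gives an exact sequence of $\O_X$-modules $0\ra\O_X\ra F_*\O_X\stackrel{d}{\ra}F_*\Omega^1_{X/k}$.
\item[(e)] Let $Y\ra S$ be a smooth morphism, $T$ be an $S$-scheme, and $T'\subset T$ be a closed subscheme whose ideal $\mathscr{I}$ has square zero. The obstruction to extending an $S$-morphism $g:T'\ra Y$ to $T$ lies in the group $H^1(T',\uHom(g^*\Omega^1_{Y/S},\mathscr{I}))$ (\cite{SGA1}, Expos\'e III, Section 5).
\end{enumerate}

\section{Triples and rational functions}
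\label{sec:triples}

In this section $k$ is algebraically closed of characteristic $p>0$, and $X$ is a connected smooth scheme of finite type. We regard vector fields as derivations of the function field $k(X)$. Suppose that $e,h,f\in H^0(X,\Theta_{X/k})$ satisfy \eqref{eq:relations}, that $h\neq0$, and that
$$
e=ah\quadand f=bh
$$
for some $a,b\in k(X)$.

\begin{lemma}
\label{lem:normal form}
We have $p\neq2$, and the rational function $t=2a$ satisfies $f(t)=1$ and $e=t^2f$.
\end{lemma}

\begin{proof}
The first two relations in \eqref{eq:relations} say that $h(a)=2a$ and $h(b)=-2b$. The third becomes
$$
-h=[ah,bh]=\bigl(a\,h(b)-b\,h(a)\bigr)h=-4ab\,h.
$$
Thus $4ab=1$, and in particular $p\neq2$. It follows that $f(t)=2b\,h(a)=4ab=1$ and $t^2f=4a^2b\,h=e$.
\end{proof}

\begin{proposition}
\label{prop:smooth morphism}
The rational function $t$ defines a smooth morphism $\pi:X\ra\PP^1$.
\end{proposition}

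\begin{proof}
Fix a closed point $x\in X$, and write $t=u/v$ with coprime elements $u,v$ of the factorial ring $A=\O_{X,x}$. For each $g\in A$ we have $u^2f(g)=v^2e(g)$, so $v^2$ divides $f(g)$ in $A$. Hence $\delta=v^{-2}f$ is a derivation of $A$, and
$$
1=f(t)=v^2\,\delta(u/v)=v\,\delta(u)-u\,\delta(v).
$$
So $u$ or $v$ is a unit, which means that $1/t$ or $t$ is regular at $x$. Thus $t$ defines a morphism $\pi$.

If $t$ is regular at $x$, the equation $f(t)=1$ shows that $dt$ does not vanish at $x$. If $1/t$ is regular at $x$, the equation $e(1/t)=-1$ shows the same for $d(1/t)$. So $\pi$ is surjective on tangent spaces at all closed points, and therefore smooth (\cite{Hartshorne}, Chapter III, Proposition 10.4).
\end{proof}

Note that $h=2tf$, so the Lie algebra of the stabilizer at a point with $t\neq\infty$ consists of the $\alpha h+\beta e+\gamma f$ with $\beta t^2+2\alpha t+\gamma=0$. Thus $t$ is a coordinate for the inertia map of \cite{ST26}, and on smooth schemes there are no fixed points to resolve.

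\section{Smooth fibrations over the projective line}
\label{sec:fibrations}

We keep $k$ algebraically closed of characteristic $p>0$. Let $X$ be a connected smooth projective surface and $\pi:X\ra\PP^1$ be a smooth morphism. The closed fibers are non-empty smooth curves, which need not be assumed connected. The invertible sheaf $\shL=\Omega^1_{X/\PP^1}$ restricts to their cotangent sheaves, and sits in the exact sequence
\begin{equation}
\label{eq:cotangent}
0\lra\pi^*\Omega^1_{\PP^1/k}\lra\Omega^1_{X/k}\lra\shL\lra0.
\end{equation}

\begin{theorem}
\label{thm:not ample}
The sheaf $\shL$ is not ample.
\end{theorem}

The proof comes after two lemmas, which describe what would happen otherwise.

\begin{lemma}
\label{lem:vanishing}
If $\shL$ is ample, then $H^1(X,\shL^{\otimes-1})=0$.
\end{lemma}

\begin{proof}
Let $n\geq1$, and tensor \eqref{eq:cotangent} with $\shL^{\otimes-pn}$. Since $pn\geq2$, both outer terms have negative degree on every component of every closed fiber, so they have no non-zero global sections. Hence $H^0(X,\Omega^1_{X/k}\otimes\shL^{\otimes-pn})=0$. By (d) and the Projection Formula, the sequence
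$$
0\lra\shL^{\otimes-n}\lra F_*(\shL^{\otimes-pn})\lra F_*(\Omega^1_{X/k}\otimes\shL^{\otimes-pn})
$$
is exact. The image of the right map has no non-zero global sections, so $H^1(X,\shL^{\otimes-n})\ra H^1(X,\shL^{\otimes-pn})$ is injective. Iterating, we embed $H^1(X,\shL^{\otimes-1})$ into $H^1(X,\shL^{\otimes-p^r})$, which vanishes for large $r$ by (c).
\end{proof}

Write $t$ for the coordinate on $\PP^1$ and for its pullback to $X$, and let $C_0$ and $C_\infty$ be the fibers over $t=0$ and $t=\infty$. For $n\geq0$ set
$$
R_n=k[\epsilon]/(\epsilon^{n+1}),\quad X_n=X\otimes_kR_n\quadand q=1+\epsilon\in R_n^\times.
$$
Let $\tau$ be the automorphism of $\PP^1\otimes R_n$ with $\tau^*(t)=qt$.

\begin{lemma}
\label{lem:lifting}
If $\shL$ is ample, then $\tau$ lifts to an $R_n$-automorphism $\sigma$ of $X_n$ that is the identity modulo $\epsilon$. Moreover, $\sigma$ restricts to the identity on $C_0\otimes R_n$ and on $C_\infty\otimes R_n$.
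\end{lemma}

\begin{proof}
Regard $X_n$ as a scheme over $\PP^1$ via the composition
$$
X_n\stackrel{\pi}{\lra}\PP^1\otimes R_n\stackrel{\tau}{\lra}\PP^1\otimes R_n\lra\PP^1.
$$
We extend the identity $X_0\ra X$ step by step to $\PP^1$-morphisms $X_r\ra X$, for $1\leq r\leq n$. The ideal of $X_{r-1}\subset X_r$ is $\epsilon^r\O_{X_r}\simeq\O_X$. So by (e) each obstruction lies in $H^1(X,\shL^{\otimes-1})$, which is zero by Lemma \ref{lem:vanishing}. The resulting $X_n\ra X$ corresponds to an $R_n$-endomorphism $\sigma$ of $X_n$ lifting $\tau$. It is the identity modulo the nilpotent element $\epsilon$, hence an automorphism.

Let $C$ be one of the two fibers. Since $\sigma^*(t)=qt$, the subscheme $C\otimes R_n$ is stable under $\sigma$. Suppose the restriction of $\sigma$ is the identity modulo $\epsilon^r$, for some $1\leq r\leq n$. Modulo $\epsilon^{r+1}$ it then acts on functions by $g\mapsto g+\epsilon^r\delta(g)$, where $\delta$ is a global vector field on $C$. But $\Theta_{C/k}=\shL^{\otimes-1}|C$ has negative degree on each component, so $\delta=0$. Induction on $r$ finishes the proof.
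\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:not ample}]
Suppose that $\shL$ is ample, and choose $m\geq1$ such that $\shL^{\otimes m}(-C_0)$ has a non-zero global section. The finite-dimensional vector spaces
$$
V_r=H^0(X,\shL^{\otimes m}(-rC_0)),\quad r\geq0
$$
form a descending chain with zero intersection. So there is an integer $i\geq1$ with $V_i\neq0$ and $V_{i+1}=0$. Pick a non-zero $s\in V_i$, and let $j\geq0$ be the largest integer for which $s$ is a section of $\shL^{\otimes m}(-jC_\infty)$. With $w=1/t$ we can write
$$
s=t^i\alpha\ \text{ on }X\smallsetminus C_\infty\quadand s=w^j\beta\ \text{ on }X\smallsetminus C_0,
$$
where $\alpha$ and $\beta$ are sections of $\shL^{\otimes m}$ on these open sets, and $\beta|C_\infty\neq0$.

Set $n=i+j\geq1$, and take $\sigma$ as in Lemma \ref{lem:lifting}. It is the identity on the underlying topological space and covers an automorphism of the base, so it acts by pullback on the relative differentials, and thus on $\shL^{\otimes m}\otimes R_n$. Since $\sigma$ is the identity on the two fibers, and $\shL$ restricts to their cotangent sheaves, we have
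$$
\sigma^*(\alpha)\equiv\alpha\mod t\quadand\sigma^*(\beta)\equiv\beta\mod w.
$$
The first congruence gives $\sigma^*(s)=q^it^i\sigma^*(\alpha)\equiv q^is$ modulo $t^{i+1}$. In other words, $\sigma^*(s)-q^is$ belongs to $V_{i+1}\otimes R_n=0$, so
$$
\sigma^*(s)=q^is
$$
holds on all of $X_n$. Near $C_\infty$ this reads $q^{-j}w^j\sigma^*(\beta)=q^iw^j\beta$. Cancelling the non-zero-divisor $w^j$ and using the second congruence, we get
$$
(\beta|C_\infty)\otimes(q^n-1)=0\quad\text{in}\quad H^0(C_\infty,\shL^{\otimes m}|C_\infty)\otimes_kR_n.
$$
Hence $(1+\epsilon)^n=1$ in $R_n$. But the coefficient of $\epsilon^n$ on the left is $1$, contradiction.
\end{proof}

\section{Surfaces of general type}
\label{sec:surfaces}

Now let $k$ be any field of characteristic $p>0$. The main theorem takes the following form, in which the $p$-map plays no role:

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth proper surface of general type, and $e,h,f$ be global vector fields satisfying \eqref{eq:relations}. Then $h=0$. In particular, $X$ has no faithful $\liesl_2$-triple, and for $p\geq3$ we have $e=h=f=0$.
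\end{theorem}

One more observation is needed. It holds whether or not $X$ is minimal.

\begin{proposition}
\label{prop:ample}
Suppose $k$ is algebraically closed and $X$ is a smooth proper surface of general type. If $\pi:X\ra\PP^1$ is a smooth morphism, then $\Omega^1_{X/\PP^1}$ is ample.
\end{proposition}

\begin{proof}
By \eqref{eq:cotangent}, the sheaf corresponds to the divisor $D=K_X+2C$, where $C$ is a closed fiber. Write $mK_X\sim H+E$ as in (a), and let $\Gamma\subset X$ be an integral curve. If $(K_X\cdot\Gamma)>0$, then $(D\cdot\Gamma)>0$ because $(C\cdot\Gamma)\geq0$.

Otherwise $(E\cdot\Gamma)<0$, which forces $\Gamma^2<0$. The Adjunction Formula then gives $(K_X\cdot\Gamma)\geq-2-\Gamma^2\geq-1$. Components of smooth fibers have self-intersection zero, so $\Gamma$ is not contained in a fiber, and $(C\cdot\Gamma)\geq1$. Again $(D\cdot\Gamma)>0$.

Finally, $mD$ is linearly equivalent to the non-zero effective divisor $H+E+2mC$, so $D^2>0$ as well. By (b), the divisor $D$ is ample.
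\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may extend the ground field and assume that it is algebraically closed. Suppose $h\neq0$. From (a) we get $(K_X\cdot H)>0$, so $\Lambda^2\Theta_{X/k}=\omega_X^{\otimes-1}$ has no non-zero global section. Hence $h\wedge e=h\wedge f=0$, and both $e$ and $f$ are multiples of $h$ over $k(X)$; this step is also in \cite{ST23}, Section 6. Now Proposition \ref{prop:smooth morphism} yields a smooth morphism $X\ra\PP^1$. The sheaf $\Omega^1_{X/\PP^1}$ is ample by Proposition \ref{prop:ample}, which contradicts Theorem \ref{thm:not ample}. Thus $h=0$, and \eqref{eq:relations} gives $2e=2f=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arakelov}
S.\ Arakelov: Families of algebraic curves with fixed degeneracies.
Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ 35 (1971), 1269--1293.

\bibitem{Badescu}
L.\ B\u{a}descu: Algebraic surfaces. Springer, New York, 2001.

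\bibitem{SGA1}
A.\ Grothendieck: Rev\^etements \'etales et groupe fondamental (SGA 1).
Lecture Notes in Math.\ 224. Springer, Berlin, 1971.

\bibitem{Hartshorne}
R.\ Hartshorne: Algebraic geometry. Springer, New York, 1977.

\bibitem{Katz}
N.\ Katz: Nilpotent connections and the monodromy theorem: Applications of a result of Turrittin.
Publ.\ Math.\ IH\'ES 39 (1970), 175--232.

\bibitem{Mumford}
D.\ Mumford: Pathologies III. Amer.\ J.\ Math.\ 89 (1967), 94--104.

\bibitem{Nguyen}
K.\ V.\ Nguyen: On Beauville's conjecture and related topics.
J.\ Math.\ Kyoto Univ.\ 35 (1995), 275--298.

\bibitem{Parshin}
A.\ Parshin: Algebraic curves over function fields I.
Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ 32 (1968), 1191--1219.

\bibitem{ST23}
S.\ Schr\"oer, N.\ Tziolas: The structure of Frobenius kernels for automorphism group schemes.
Algebra Number Theory 17 (2023), arXiv:2105.07860.

\bibitem{ST26}
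S.\ Schr\"oer, N.\ Tziolas: Surfaces of general type and $\liesl_2$-triples.
Preprint (2026), arXiv:2601.03691.

\bibitem{Szpiro}
L.\ Szpiro: Sur le th\'eor\`eme de rigidit\'e de Parsin et Arakelov.
Ast\'erisque 64 (1979), 169--202.

\bibitem{Tango}
H.\ Tango: On the behavior of extensions of vector bundles under the Frobenius map.
Nagoya Math.\ J.\ 48 (1972), 73--89.

\end{thebibliography}

\end{document}
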